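\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof that $(n-1)$-strong formality implies strong formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rubini's theorem that strong formality and $(n-1)$-strong formality are equivalent for compact, connected complex $n$-folds with vanishing first Betti number, and of its algebraic version for minimal cbbas with Serre duality. The proof extends a morphism to the cohomology algebra one generator at a time, adjoining each generator after its two differentials.
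\end{abstract}

\maketitle

\section*{Introduction}

Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} deduced from the $\ddbar$-Lemma that the de Rham algebra of a compact K\"ahler manifold is formal. Milivojevi\'c and Stelzig \cite{MS} introduced a refinement, strong formality, which keeps track of the bigrading and of both differentials. The corresponding theory of minimal models is due to Stelzig \cite{Ste}. Strong formality fails for some $\ddbar$-manifolds \cite{ST}, and even for some simply connected projective threefolds \cite{PSZ24}. It holds, for example, for smooth complete toric varieties \cite{PSZ25}.

Fern\'andez and Mu\~noz \cite{FM} showed that the formality of a closed orientable manifold can be tested on the generators of its minimal model that lie below the middle degree. Rubini \cite{Rub} carried this over to commutative bigraded bidifferential algebras (cbbas), by means of the notion of $s$-strong formality recalled in Definition \ref{def:s}. The purpose of this note is to give a simpler proof of his main theorem, in its algebraic form \cite[Theorem 2.13]{Rub} and in its geometric form \cite[Theorem 3.1]{Rub}.

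\begin{thmintro}[Theorem \ref{thm:alg}]\label{intro:alg}
For a simply connected minimal cbba with Serre duality in dimension $n$, strong formality is equivalent to $(n-1)$-strong formality.
\end{thmintro}

\begin{thmintro}[Theorem \ref{thm:geo}]\label{intro:geo}
For a compact, connected complex manifold $X$ of dimension $n$ with $H^1_{dR}(X)=0$, strong formality is equivalent to $(n-1)$-strong formality.
\end{thmintro}

The proof in \cite{Rub}, which is the only earlier one that we know, passes from $s$-strong formality to $(s+1)$-strong formality, and so treats the generators by increasing degree. In a minimal cbba the differentials $\del x$ and $\dbar x$ of a generator may be generators themselves. Each step therefore brings in up to three new variables, and the elements involving them are put into a normal form by a case analysis \cite[Lemma 2.11]{Rub}. The resulting splitting of the generators is then converted into a quasi-isomorphism \cite[Theorem 2.3, Proposition 2.10]{Rub}.

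We use the splitting only once, to define a morphism from a subalgebra to the cohomology, and then extend that morphism. An induction of this kind need not respect degrees. We can thus follow the order given by nilpotence, in which $\del x$ and $\dbar x$ are already present when $x$ is adjoined. There is then a single new variable. Its coefficient in a $\ddbar$-closed element of top degree defines an Aeppli class, and Serre duality applies to this class directly. The normal form and the passage through $2n$-strong formality both disappear. We also obtain the $\ddbar$-Lemma by transposing a linear map, where \cite[Proposition 2.9]{Rub} uses a theorem of Angella and Tardini \cite{AT}.

Several ideas come from \cite{FM} and from their adaptation in \cite{Rub}. Partial formality is expressed by a morphism to cohomology in Lemma 2.7 of each paper. The proof of \cite[Theorem 3.1]{FM} is the origin of the separate treatment of closed generators, the exclusion of a quadratic term, the choice of a correction by duality, and the reduction to top degree. Our contribution is the different induction, under which these ideas fit into one short lemma in the bigraded setting.

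Section \ref{sec:prelim} collects definitions and background. Theorem \ref{intro:alg} is proved in Section \ref{sec:alg}, where the implication in the title is derived from the definitions alone. Theorem \ref{intro:geo} is deduced in Section \ref{sec:geo}.

\section{Preliminaries and conventions}\label{sec:prelim}

We work over $\C$ and fix an integer $n\ge1$. Subspaces and morphisms are bigraded. The word \emph{degree}, the symbol $|x|$ and single superscripts refer to total degree.

\subsection{Cbbas and their cohomology}
A \emph{cbba} is a unital, bigraded, graded-commutative algebra $A$ with derivations $\del$ and $\dbar$, of bidegrees $(1,0)$ and $(0,1)$, such that $d=\del+\dbar$ has square zero. It is \emph{connected} if $A^{<0}=0$ and $A^0=\C$, in which case we put $A^+=A^{>0}$. It is \emph{simply connected} if also $A^1=0$. We call an element \emph{closed} if both $\del$ and $\dbar$ annihilate it. The Bott-Chern and Aeppli cohomologies are
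\[
H_{BC}(A)=\frac{\ker\del\cap\ker\dbar}{\im\ddbar},\qquad
H_A(A)=\frac{\ker\ddbar}{\im\del+\im\dbar}.
\]
The first is an algebra and the second is a module over it. The identity of $A$ induces a module map
\[
\iota\colon H_{BC}(A)\to H_A(A),
\]
which factors through de Rham cohomology. We say that $A$ satisfies the \emph{$\ddbar$-Lemma} if $\iota$ is bijective; see \cite[\S5]{DGMS} for the equivalent formulations.

\begin{definition}[{\cite[Definition 2.8]{Rub}}]\label{def:SD}
A connected cbba $A$ is \emph{$n$-Serre-dual} ($n$-SD) if $H_{BC}(A)$ and $H_A(A)$ are finite dimensional and concentrated in bidegrees $0\le p,q\le n$, if $H_A^{n,n}(A)\simeq\C$, and if all the multiplication pairings
\[
H_{BC}^{p,q}(A)\times H_A^{n-p,n-q}(A)\to H_A^{n,n}(A)
\]
are perfect.
\end{definition}

A morphism of cbbas is a \emph{quasi-isomorphism} if it induces isomorphisms on $H_{BC}$ and $H_A$. Cbbas joined by a zigzag of quasi-isomorphisms are \emph{weakly equivalent}.

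A connected cbba $\M$ is \emph{nilpotent} if it is a free graded-commutative algebra $\Lambda V$, where $V$ has a well-ordered basis $(v_j)$ of elements of pure bidegree with
\begin{equation}\label{eq:nil}
\del v_j,\ \dbar v_j\in\Lambda\langle v_i\mid i<j\rangle .
\end{equation}
It is \emph{minimal} if moreover $\im\ddbar\subseteq\M^+\cdot\M^+$. A \emph{minimal model} of a complex manifold is a minimal cbba with a quasi-isomorphism to the cbba of forms. As in \cite[\S3]{Rub}, minimal models are understood to be connected. By part (b) below, this is no restriction for compact, connected $\ddbar$-manifolds with $H^1_{dR}=0$.

\begin{theorem}[Stelzig \cite{Ste}]\label{thm:ste}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a nilpotent cbba $\M$ is weakly equivalent to a cbba $A$, then there is a quasi-isomorphism $\M\to A$.
\item A compact, connected complex manifold $X$ with $H^1_A(X)=0$ has a minimal model, which is simply connected and unique up to isomorphism.
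\end{enumerate}
\end{theorem}

Part (a) holds because, in the model structure of \cite{Ste}, all cbbas are fibrant and nilpotent ones are cofibrant \cite[Corollary 2.10]{Ste}. Part (b) is \cite[Theorem 2.34]{Ste}.

\subsection{Strong and $s$-strong formality}
A cbba is \emph{strongly formal} if it is weakly equivalent to one with $\del=\dbar=0$.

For a connected minimal cbba $\M$, let $\M_s$ be the smallest sub-cbba containing $\M^{\le s}$. For every presentation $\M=\Lambda V$, it is the subalgebra generated by $V^{\le s}$, $\del V^{\le s}$, $\dbar V^{\le s}$ and $\ddbar V^{\le s}$. It is denoted by $\mathcal C(\Lambda V^{\le s})$ in \cite{Rub}.

\begin{definition}[{\cite[Definitions 2.5 and 2.6]{Rub}}]\label{def:s}
The cbba $\M$ is \emph{$s$-strongly formal} if one can write $\M=\Lambda V$ and $V^{\le s}=C\oplus N$ so that the following hold, where $I$ is the ideal of $\M_s$ generated by $N$, $\del N$, $\dbar N$ and $\ddbar N$:
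\begin{enumerate}[label=(\roman*)]
\item\label{i} $dC=0$;
\item\label{ii} $d$ is injective on each $N^{p,q}$;
\item\label{iii} the closed elements of $I$ lie in $\ddbar\M$;
\item\label{iv} the $\ddbar$-closed elements of $I$ lie in $\del\M+\dbar\M$;
\item\label{v} the closed, $d$-exact elements of $\M_s$ lie in $\ddbar\M$.
\end{enumerate}
\end{definition}

A complex manifold is called strongly formal if its cbba of forms is, and $s$-strongly formal if it has an $s$-strongly formal minimal model.

\section{Class maps and $s$-strong formality of cbbas}\label{sec:alg}

When a cbba $\M$ satisfies the $\ddbar$-Lemma, we identify $H_{BC}(\M)$ with $H_A(\M)$ through $\iota$ and call this algebra $H$. Every $\ddbar$-closed element $z$ then has a class $[z]\in H$, which vanishes exactly when $z\in\del\M+\dbar\M$. If $c$ is closed, then $cz$ is $\ddbar$-closed and $[cz]=[c][z]$.

\begin{definition}
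Let $\M$ satisfy the $\ddbar$-Lemma. A \emph{class map} on a sub-cbba $B\subseteq\M$ is a morphism of bigraded algebras $\psi\colon B\to H$ such that $\psi(z)=[z]$ for every $\ddbar$-closed $z\in B$.
\end{definition}

A class map vanishes on $B\cap(\del\M+\dbar\M)$. In particular, a class map on all of $\M$ is a morphism of cbbas $\M\to(H,0,0)$. It induces the identity on both cohomologies, so its existence implies that $\M$ is strongly formal.

The first lemma starts the construction of such a map, and the second continues it.

\begin{lemma}\label{lem:start}
Let $\M$ be an $(n-1)$-strongly formal minimal $n$-SD cbba. Then $\M$ satisfies the $\ddbar$-Lemma, and there is a class map on $\M_{n-1}$.
\end{lemma}

\begin{proof}
Put $B=\M_{n-1}$ and take $C$ and $I$ from Definition \ref{def:s}. By \ref{i}, we have $B=\Lambda C+I$ and $\del B+\dbar B\subseteq I$. If $c\in\Lambda C$, $y\in I$ and $c+y$ is $\ddbar$-closed, then $y$ is $\ddbar$-closed, so \ref{iv} gives
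\begin{equation}\label{eq:start}
[c+y]_A=[c]_A .
\end{equation}
Hence $\iota$ is surjective in degrees $<n$. A closed element of degree $\le n$ with zero Aeppli class lies in $\del B+\dbar B\subseteq I$, so by \ref{iii} the map $\iota$ is injective in degrees $\le n$.

For Bott-Chern classes $\alpha,\beta$ of complementary bidegrees we have $\alpha\cdot\iota\beta=\pm\beta\cdot\iota\alpha$. Thus $\iota$ in degree $2n-k$ is, up to sign, the transpose of $\iota$ in degree $k$. It is therefore also injective in degrees $>n$ and surjective in degrees $\ge n$, so it is bijective.

Now set $\psi(c+y)=[c]$. This is well defined, because the elements of $\Lambda C\cap I$ have class zero by \ref{iv}. It is multiplicative because $I$ is an ideal, and it is a class map by \eqref{eq:start}.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\M$ be an $n$-SD cbba satisfying the $\ddbar$-Lemma, and let $B$ be a sub-cbba containing $\M^{\le n-1}$. Let $x\in\M^{p,q}$ satisfy $\del x,\dbar x\in B$, and suppose that the subalgebra $B'$ generated by $B$ and $x$ is the free extension $B\otimes\Lambda(x)$. Then every class map $\psi$ on $B$ extends to a class map on $B'$.
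\end{lemma}

\begin{proof}
Since $x\notin B$, we have $|x|\ge n$. Any choice of $\psi(x)\in H^{p,q}$ extends $\psi$ to a morphism of bigraded algebras on $B'$.

\medskip
\noindent\textbf{Case 1: $x+B$ contains a closed element.} Replacing $x$ by the $(p,q)$-component of that element, we may assume that $x$ is closed. Put $\psi(x)=[x]$. If $z=\sum b_jx^j$, with $b_j\in B$, is $\ddbar$-closed, then so is each coefficient $b_j$. Hence $\psi(z)=\sum[b_j][x]^j=[z]$.

\medskip
\noindent\textbf{Case 2: $x+B$ contains no closed element.} In this case
\begin{equation}\label{eq:low}
\text{every $\ddbar$-closed element of $B'$ of degree $\le n$ lies in $B$.}
\end{equation}
Indeed, as $\iota$ is surjective, such an element can be written $c+\del a+\dbar a'$ with $c$ closed and $a,a'\in\M^{\le n-1}\subseteq B$. Then $c\in(B')^{\le n}\subseteq B+\C x$, and the assumption forces $c\in B$.

Let $Z$ be the space of $\ddbar$-closed elements of $B'$ of bidegree $(n,n)$. As $|x|\ge n$, each $z\in Z$ has a unique expression $z=b_0+b_1x+\lambda x^2$ with $b_0,b_1\in B$ and $\lambda\in\C$, where $\lambda=0$ unless $|x|=n$ and $n$ is even. Since $\del x,\dbar x\in B$, the Leibniz rule gives
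\[
0=\ddbar z\equiv(\ddbar b_1+2\lambda\,\ddbar x)\,x\pmod B .
\]
The coefficient in parentheses lies in $B$, so it vanishes by freeness. Thus $b_1+2\lambda x$ is $\ddbar$-closed, of degree $2n-|x|\le n$, and \eqref{eq:low} gives $\lambda=0$. So $z=b_0+b_1x$, and $b_1$ has a class $[b_1]\in H^{n-p,n-q}$.

Suppose that $[b_1]=0$. Then $b_1=\del a+\dbar a'$ with $a,a'\in\M^{\le n-1}\subseteq B$, and
\[
w=z-\del(ax)-\dbar(a'x)=b_0\pm(a\,\del x+a'\,\dbar x)
\]
is a $\ddbar$-closed element of $B$. Since $\psi(\del x)=\psi(\dbar x)=0$, we get $[z]=[w]=\psi(w)=\psi(b_0)$.

It follows that the linear map $Z\to H^{n,n}$, $z\mapsto[z]-\psi(b_0)$, factors through $z\mapsto[b_1]$. By Serre duality there is $h\in H^{p,q}$ such that
\[
[z]-\psi(b_0)=[b_1]\,h\qquad\text{for all }z\in Z.
\]
Put $\psi(x)=h$. Then $\psi(z)=\psi(b_0)+[b_1]h=[z]$ for all $z\in Z$.

Finally, let $z\in B'$ be $\ddbar$-closed of any pure bidegree. If $|z|\le n$, then $\psi(z)=[z]$ by \eqref{eq:low}. If $|z|>n$, then every closed $c\in\M$ of complementary bidegree lies in $B$, so $cz\in Z$ and
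\[
[c]\,\psi(z)=\psi(cz)=[cz]=[c][z].
\]
Serre duality gives $\psi(z)=[z]$.
\end{proof}

\begin{theorem}\label{thm:alg}
For a simply connected minimal $n$-SD cbba $\M$, strong formality is equivalent to $(n-1)$-strong formality.
\end{theorem}

\begin{proof}
Suppose that $\M$ is $(n-1)$-strongly formal. By Lemma \ref{lem:start}, it satisfies the $\ddbar$-Lemma and there is a class map on $\M_{n-1}$. Write $\M=\Lambda V$ with a basis $(v_j)_{j<\kappa}$ as in \eqref{eq:nil}, indexed by an ordinal $\kappa$. This $V$ need not be the one in Definition \ref{def:s}.

Since $V=V^{\ge2}$, the elements of $\M^+\cdot\M^+$ of degree $\le n+1$ lie in $\Lambda V^{\le n-1}$. For $v\in V^{\le n-1}$ we therefore have $\del v,\dbar v\in V+\Lambda V^{\le n-1}$ and, by minimality, $\ddbar v\in\Lambda V^{\le n-1}$. Hence $\M_{n-1}=\Lambda W$, where $W=V\cap\M_{n-1}$. By \eqref{eq:nil}, the algebras
\[
B_j=\Lambda\bigl(W+\langle v_i\mid i<j\rangle\bigr),\qquad j\le\kappa,
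\]
form an increasing chain of sub-cbbas from $B_0=\M_{n-1}$ to $B_\kappa=\M$, and $\del v_j,\dbar v_j\in B_j$. Each $B_{j+1}$ equals $B_j$ or $B_j\otimes\Lambda(v_j)$, so a class map on $B_j$ extends to $B_{j+1}$ by Lemma \ref{lem:ext}. Taking unions at limit ordinals, we obtain a class map on $\M$. Thus $\M$ is strongly formal.

Conversely, suppose that $\M$ is strongly formal. Theorem \ref{thm:ste}(a) gives a quasi-isomorphism $\varphi$ from $\M$ to a cbba with zero differentials. As $H_{BC}(\varphi)$ is surjective, every element of $\M^+$ is the sum of a closed element and an element of $\ker\varphi$. Choose a space $C'\subseteq\M^+$ of closed elements that maps isomorphically onto the image of the closed elements in $\M^+/(\M^+\cdot\M^+)$. We can then choose $N'\subseteq\M^+\cap\ker\varphi$ that maps isomorphically onto a complement of this image. Since $\M$ is free and connected, it is freely generated by any complement of $\M^+\cdot\M^+$ in $\M^+$, and in particular by $C'\oplus N'$.

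Let $C$ and $N$ be the parts of $C'$ and $N'$ of degree $\le n-1$. Conditions \ref{i} and \ref{ii} hold by construction. The kernel of $\varphi$ contains $I$ and $d\M$, so \ref{iii}, \ref{iv} and \ref{v} follow from the injectivity of $H_{BC}(\varphi)$ and $H_A(\varphi)$.
\end{proof}

\begin{remark}
The first half of the proof uses neither \ref{ii} nor \ref{v}, and it does not require $V$ to be finite dimensional in each degree. Minimality and simple connectedness serve only to show that $\M_{n-1}=\Lambda W$.
\end{remark}

\section{Application in complex geometry}\label{sec:geo}

The Bott-Chern and Aeppli cohomologies of a compact, connected complex manifold of dimension $n$ have the properties listed in Definition \ref{def:SD}; see \cite{Sch} or \cite[Chapter 2]{Ang}. Any minimal model of such a manifold is therefore $n$-SD. As observed in \cite[\S3]{Rub}, the $\ddbar$-Lemma need not be assumed in the next statement.

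\begin{theorem}\label{thm:geo}
For a compact, connected complex manifold $X$ of dimension $n$ with $H^1_{dR}(X)=0$, strong formality is equivalent to $(n-1)$-strong formality.
\end{theorem}

\begin{proof}
Either property makes $\iota\colon H_{BC}(X)\to H_A(X)$ bijective. For the first, this is because $\iota$ is natural and is the identity when $\del=\dbar=0$. For the second, it is Lemma \ref{lem:start}. Since $\iota$ factors through de Rham cohomology, in both cases $H^1_A(X)=0$. By Theorem \ref{thm:ste}(b), $X$ then has a simply connected minimal model, unique up to isomorphism, and Theorem \ref{thm:alg} applies to it.
\end{proof}

\begin{remark}
The argument does not extend to generators of degree $n-1$. Let $\M$ be the minimal model of the simply connected projective threefold of \cite{PSZ24} that is not strongly formal, so that $n=3$. Let $B\subseteq\M$ be the polynomial algebra on the closed elements of degree $2$. It has zero differentials and carries the class map $b\mapsto[b]$. Its inclusion induces isomorphisms on cohomology in degrees $\le2$ and an injection in degree $3$. Yet the class map does not extend to $\M$.

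This inclusion satisfies the hypotheses of \cite[Theorem 2.14]{Rub}, whose conclusion would be that $\M$ is strongly formal. That statement therefore needs a further assumption. It is separate from the theorems proved above, and we make no claim about the result on hyperplane sections that is derived from it in \cite{Rub}.
\end{remark}

\end{document}
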